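\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\boldsymbol V}
\newcommand{\K}{\mathcal K}
\newcommand{\af}{\mathsf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}

\title{The Entropy Approach and Anomalous Blow-up of the Viscosity\\ in a 3D Model of Flowing Concentrated Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ equal rigid spheres moving freely in a three-dimensional (3D) Stokes fluid. The array lies within a small distance $\delta$ of a jammed packing and is subjected to a macroscopic strain. We have two goals: $(i)$ to determine how the gaps and the effective viscosity evolve until the suspension jams, and $(ii)$ to find the rate at which the viscosity of a disordered array blows up at jamming.

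We prove that the motion becomes integrable as $\delta\to0$, even if $N$ grows like a small power of $1/\delta$. The gaps minimize an explicit entropy which depends on the current strain and not on its history. The time integral of the stress is the gradient of this entropy.

We then consider the face-centered cubic array with weak independent displacements of the spheres. Its viscosity, averaged over the disorder and over windows of strain, diverges like $d^{-4/3}$, where $d$ is the fraction of the strain that remains before jamming. The classical rate of Frankel and Acrivos is $d^{-1}$. Our upper and lower bounds match. They hold for disorder of fixed small amplitude in long cells of fixed cross-section, and for logarithmically small amplitude in cells that are large in all three directions.
\end{abstract}

\section{Introduction}

Pastes, slurries and sediments are suspensions in which the particles almost touch. Most of the energy is dissipated in the thin gaps between neighbors, and the effective viscosity diverges when these gaps close. The rate of this divergence is one of the oldest questions in the rheology of suspensions.

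From the flow between two spheres at distance $h$, Frankel and Acrivos \cite{FA} predicted the rate $h^{-1}$. It was confirmed for cubic arrays in \cite{NK}. The simulations of disordered arrays in \cite{SB} showed a different behavior and raised the question of the form of the singularity for generic suspensions.

This question motivated the discrete network approximation of \cite{BBP,BP,BGN}. In \cite{BBP} the network was derived formally in 3D, and its leading term was justified in 2D. In \cite{BP} this term was shown to degenerate in some flows. Berlyand, Gorb and Novikov \cite{BGN} obtained all singular terms in 2D. They found an anomalously strong blow-up, caused by the Poiseuille flow through the gaps, and showed that this mechanism is absent in 3D. More recently, the effective coefficients of random arrays with close inclusions were studied in \cite{Du,DG,GG}.

In all these works the positions of the particles are frozen, and the gaps are prescribed. In \cite{BGN}, for instance, all gaps are comparable to one parameter $\delta$. A strain of order $\delta$ is enough to destroy this hypothesis, and from then on the gaps are selected by the flow. The importance of this effect was pointed out in \cite{MD}. The simulations and the kinetic theory of \cite{BM,FMB} indicate that the gaps collapse and that the suspension jams at a finite strain. Macroscopic limits of moving particles with lubrication forces have been obtained for one-dimensional chains \cite{LM,LMPZ}. We do not know of an earlier derivation of a time-dependent law near jamming from the 3D Stokes equations, or of a proved blow-up exponent for a disordered suspension that is driven to jamming by the flow.

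In this paper we obtain both. Our approach has two steps.

In step 1 we integrate the equations of motion. Up to a constant, the lubrication force in a gap $h_e$ is $\frac{d}{dt}\log h_e$. The balance of forces, integrated in time, therefore becomes the Euler--Lagrange equation of the convex functional $\sum_eh_e\log(h_e/h_e(0))$. Let $\delta E(t)$ be the accumulated strain and $S(t)$ the macroscopic stress. We prove that
\begin{equation}\label{E:intro1}
\int_0^tS(s)\,ds\approx\nabla\Psi(E(t)),
\end{equation}
where $\Psi(E)$ is the normalized minimum of this functional at the strain $E$. We call $\Psi$ the \emph{discrete entropy}. Its Hessian is the 3D network of \cite{BBP}, evaluated on the gaps that the flow has produced. This step applies to every collectively jammed reference packing, crystalline or amorphous, and uses no regularization of the near contacts.

In step 2 we find the singularity of $\Psi$ for the face-centered cubic array whose spheres are displaced independently by distances of order $\sigma\delta$. Under a generic strain the spheres jam along one family of lattice lines. When the mean gap on these lines has dropped to $\delta d$, the effective viscosity satisfies
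\begin{equation}\label{E:intro2}
\mu^*\asymp\sigma^{4/3}\,\delta^{-1}d^{-4/3}
\end{equation}
in the averaged sense of Corollary \ref{C:main}. Without disorder the rate is $\delta^{-1}d^{-1}$, as in \cite{FA}. Hence free suspensions in 3D do have an anomalous rate of blow-up. It is produced by the motion, and its mechanism is unrelated to that of \cite{BGN}.

Several ingredients come from earlier work. The identity between the impulse of the lubrication force and the logarithm of the gap is the basis of Maury's gluey particle model \cite{Ma}. The link between Hessian metrics and entropy minimization is familiar in optimization \cite{ABB}. Our estimate for one gap follows the variational treatment of lubrication in \cite{GVH,HK}. The exponent in \eqref{E:intro2} has the same origin as the cube-root law in the estimation of monotone functions \cite{PR,Gr}, and our upper bound uses a version of the taut string construction \cite{MvG}.

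Section \ref{S:form} states the problem and the main results. Section \ref{S:disc} contains examples, explains the mechanism of the blow-up, and lists the limitations of the results. Steps 1 and 2 are carried out in Sections \ref{S:network} and \ref{S:entropy}. Each rests on one technical lemma, and these two lemmas are proved in Section \ref{S:proofs}. Section \ref{S:concl} concludes, and the Appendix collects two facts about the lattice.

\section{Formulation of the Problem and Main Results}\label{S:form}

\subsection{Mathematical Formulation of the Problem}

The spheres have diameter $1$ and the fluid has viscosity $1$. We start from a periodic \emph{reference packing} with centers $z_1,\dots,z_N$ in a period cell $Y$. A \emph{contact} $e=(i,j)$ is a pair of centers at distance exactly $1$, counted once per period. Let $n_e$ be the unit vector from the first center to the second. For periodic displacements $p=(p_i)$ put
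\[
\eps_e(p)=n_e\cdot(p_j-p_i).
\]
We assume that the packing is collectively jammed in the sense of \cite{DTSC}, and we quantify this by a parameter $M\ge2$:
\begin{equation}\label{E:jam}
\max_i|p_i|\le M\max_e\big(-\eps_e(p)\big)\qquad\text{whenever }\textstyle\sum_ip_i=0 .
\end{equation}
We take $M$ so large that, in addition, $|Y|\le M$ and any two centers not in contact are at distance at least $1+1/M$.

At time $0$ the centers of the spheres are $(1+\delta)z_i+\delta b_i$, where
\begin{equation}\label{E:init}
\textstyle\sum_ib_i=0,\qquad H^0_e:=1+\eps_e(b)\ge1/M\quad\text{for all }e .
\end{equation}
The initial gaps are thus approximately $\delta H_e^0$. At time $t$ the period cell is $Y_t=(1+\delta)F(t)Y$. Here $F(t)=\exp(\delta A(t))$, and $A(t)$ is a given $C^2$ path of traceless matrices with $A(0)=0$. Let $E(t)$ be the symmetric part of $A(t)$, and let $G=\dot FF^{-1}$.

Denote the spheres at time $t$ by $B^i$, their centers by $x_i$, and the symmetric gradient by $D$. The velocity $v$ and the pressure $\Pi$ solve
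\begin{equation}\label{E:stokes}
\left\{\begin{array}{rll}
(a)&\Delta v=\nabla\Pi,\quad\nabla\cdot v=0&\text{in the fluid},\\[2pt]
(b)&v=Gx_i+U_i+\Omega_i\times(x-x_i)&\text{in }B^i,\\[2pt]
(c)&\text{the force and the torque on $B^i$ vanish}&i=1,\dots,N,\\[2pt]
(d)&v-Gx\text{ and }\Pi\text{ are $Y_t$-periodic},&\\[2pt]
(e)&\dot x_i=Gx_i+U_i,\qquad\sum_iU_i=0.&
\end{array}\right.
\end{equation}

We use the variational form of this problem. A \emph{motion} is a triple $\V=(G,U,\Omega)$ with $G$ traceless. Put $|\V|^2=|Y_t||G|^2+\sum_i(|U_i|^2+|\Omega_i|^2)$ and
\[
\af(\V,\V)=\min\Big\{2\int_{Y_t}|Dv|^2:\ \nabla\cdot v=0,\ \ v-Gx\text{ is periodic},\ \ v\text{ satisfies (\ref{E:stokes}$b$)}\Big\}.
\]
This is a quadratic form in $\V$. Condition (\ref{E:stokes}$c$) says that the true motion $\V(t)$ satisfies $\af(\V(t),\V')=0$ for every motion $\V'$ with $G'=0$. As long as the spheres are disjoint, $\af$ depends smoothly on the centers and on the cell. Hence \eqref{E:stokes} has a unique maximal solution, which can break down only if the infimum of the gaps is zero.

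The \emph{dissipation rate} $W$, the deviatoric \emph{stress} $S$ and the \emph{stress impulse} $I$ are defined by
\[
W=\af(\V,\V),\qquad|Y_t|\,S:B=\af\big(\V,(B,0,0)\big)\ \text{ for traceless }B,\qquad I(t)=\int_0^tS(s)\,ds .
\]
The traceless matrix $S$ is symmetric, because a rigid rotation of the whole suspension dissipates no energy. Moreover $W=|Y_t|\,S:G$. For a constant strain rate, $A(t)=tA$ and $E(t)=tE$, the \emph{effective viscosity} is
\begin{equation}\label{E:mu}
\mu^*(t)=\frac{W(t)}{2\delta^2|E|^2|Y_t|}=\frac{S(t):E}{2\delta|E|^2}.
\end{equation}

\subsection{The Discrete Entropy and the Evolution of the Network}

For a traceless symmetric matrix $E$ and periodic displacements $p$, the \emph{linearized gaps} are
\[
H_e(E,p)=1+n_e\cdot En_e+\eps_e(p).
\]
Let $\K$ be the set of those $E$ for which some $p$ makes all $H_e(E,p)$ nonnegative. It is a convex polyhedron with $0$ in its interior. Put $\kappa=3\pi/8$ and $\varphi_e(H)=H\log(H/H_e^0)-H+H_e^0$. For $E\in\K$ define the \emph{discrete entropy}
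\begin{equation}\label{E:Psi}
\Psi(E)=\frac\kappa{|Y|}\min\Big\{\sum_e\varphi_e\big(H_e(E,p)\big):\ H_e(E,p)\ge0\text{ for all }e\Big\}.
\end{equation}
The minimizing gaps $\widehat H_e(E)$ are unique by strict convexity. Let $h_e(t)$ be the true distance between the two spheres of the contact $e$.

\begin{theorem}[Entropy principle]\label{T:entropy}
There is an absolute constant $C_0$ with the following property. Let the packing and $b$ satisfy the assumptions above, and let $T+\|A\|_{C^2[0,T]}\le M$ and $\delta\le M^{-C_0}$.

$(a)$ Suppose that $(1+1/M)E(t)\in\K$ for all $t\in[0,T]$. Then the solution of \eqref{E:stokes} exists on $[0,T]$, and for every $t\in[0,T]$,
\begin{gather}
\sum_e\Big(\sqrt{h_e(t)/\delta}-\sqrt{\widehat H_e(E(t))}\Big)^2\le\delta^{1/4},\label{E:gaps}\\
\Psi(B)\ge\Psi(E(t))+I(t):(B-E(t))-\delta^{1/4}\qquad\text{for all }B\in\K\text{ with }|B|\le M.\label{E:subgrad}
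\end{gather}

$(b)$ Suppose that $\operatorname{dist}(E(T),\K)>\delta^{1/2}$. Then the solution breaks down, by the closing of a gap, no later than at time $T$.
\end{theorem}

\begin{remark}\label{R:hess}
In the interior of $\K$ the gaps $\widehat H_e$ are positive and $\Psi$ is smooth. Hence, for a fixed packing and a fixed path, \eqref{E:subgrad} gives $I(t)\to\nabla\Psi(E(t))$ as $\delta\to0$. This is \eqref{E:intro1}. Differentiating \eqref{E:Psi} twice gives
\[
B:\nabla^2\Psi(E)B=\frac\kappa{|Y|}\min_w\sum_e\frac{\big(n_e\cdot Bn_e+\eps_e(w)\big)^2}{\widehat H_e(E)},
\]
which is the discrete dissipation rate of the squeeze network. So the viscosity tensor is a Hessian. By \eqref{E:gaps}, two strain paths with the same endpoint lead to the same gaps in the limit.
\end{remark}

\subsection{Random Arrays. The Anomalous Rate}

Let $n_1,n_2,n_3$ be unit vectors at mutual angles of $60^\circ$. They generate the face-centered cubic lattice. The contacts have six directions,
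\[
\mathcal N=\{n_1,\ n_2,\ n_3,\ n_2-n_1,\ n_3-n_1,\ n_3-n_2\},
\]
which are the edges of a regular tetrahedron. We take the periods $Ln_1$, $kn_2$, $kn_3$ with $2\le k\le L$. The centers then form a discrete torus $\T$ with $N=Lk^2$ points.

Let $\beta_x$, $x\in\T$, be independent and uniformly distributed in the unit ball. Put $b_x=\sigma(\beta_x-\bar\beta)$, where $\bar\beta$ is the average of the $\beta_x$ and $\sigma\ge0$ is the amplitude of the disorder.

We impose a constant strain rate, $A(t)=tA$. The mean of the linearized gaps in the direction $n$ is then
\[
d_n(t)=1+t\,n\cdot En .
\]
We assume that $n\cdot En$ has a strict minimum over $\mathcal N$ at $n_1$. Up to a symmetry of the lattice, this holds for generic $A$. It also holds for simple shear along the axes of the cubic cell. The minimum is negative, since $\sum_nn\cdot En=2\operatorname{tr}E=0$.

Here $\K$ is the set of strains for which all six mean gaps are nonnegative. By Theorem \ref{T:entropy} the suspension therefore jams near the time $t_J=-1/(n_1\cdot En_1)$. We write $t_d=(1-d)t_J$ for the time at which $d_{n_1}=d$.

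\begin{theorem}[Anomalous blow-up]\label{T:anom}
There are positive constants $c,C,C_1$, depending only on $A$, with the following property. Suppose that
\begin{equation}\label{E:range}
\sigma\le c\,(\log k)^{-2},\qquad\sigma L^{-3/2}\le d\le c,\qquad0<\delta\le(d/N)^{C_1}.
\end{equation}
Then the solution of \eqref{E:stokes} exists on $[0,t_d]$ for every realization of the disorder, and
\[
c\Big(\sigma^{4/3}d^{-1/3}+\log\frac1d\Big)\le\delta\,\Ex\int_0^{t_d}\mu^*(t)\,dt\le C\Big(\sigma^{4/3}d^{-1/3}+\log\frac1d\Big).
\]
\end{theorem}

\begin{corollary}\label{C:main}
There are constants $R>1$ and $c',C'>0$, depending only on $A$, such that if \eqref{E:range} holds and $Rd\le\sigma^5$, then
\[
c'\,\frac{\sigma^{4/3}}{\delta\,d^{4/3}}\le\frac1{t_d-t_{Rd}}\,\Ex\int_{t_{Rd}}^{t_d}\mu^*(t)\,dt\le C'\,\frac{\sigma^{4/3}}{\delta\,d^{4/3}} .
\]
\end{corollary}

\begin{proof}
We may assume that $c$ is so small that $\log(1/y)\le\sigma^{4/3}y^{-1/3}$ for $y\le\sigma^5$. Apply Theorem \ref{T:anom} at $d$ and at $Rd$ and subtract, with $R$ chosen so that $2CR^{-1/3}\le c/2$.
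\end{proof}

\section{Anomalous Rate of Blow-up: Examples, Mechanism and Open Problems}\label{S:disc}

\subsection{Ordered and Disordered Arrays}

\begin{example}[No disorder]
Let $\sigma=0$. By Jensen's inequality the minimum in \eqref{E:Psi} is attained at $p=0$. Hence $\Psi(tE)=\sqrt2\,\kappa\sum_n(d_n\log d_n-d_n+1)$. As $\delta\to0$ we obtain, in the sense of time integrals,
\[
\delta\mu^*(t)\to\frac{3\sqrt2\,\pi}{16|E|^2}\sum_{n\in\mathcal N}\frac{(n\cdot En)^2}{d_n(t)} .
\]
This is the law of \cite{FA,NK}. It accounts for the term $\log(1/d)$ in Theorem \ref{T:anom}.
\end{example}

\begin{example}[Fixed disorder]
Fix $k$ and a small $\sigma>0$. Let $d\to0$, with $L=\lceil d^{-2/3}\rceil$ and $\delta$ a sufficiently high power of $d$. Corollary \ref{C:main} gives the averaged viscosity $\mu^*\asymp\delta^{-1}d^{-4/3}$. Thus an arbitrarily weak disorder changes the exponent.
\end{example}

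\begin{example}[Cells that are large in all directions]
Let $k=L\to\infty$ and $\sigma=c(\log L)^{-2}$. Take $d=L^{-a}$ with $0<a<3/2$, and let $\delta$ be a sufficiently high power of $1/L$. Then the averaged viscosity is $\delta^{-1}d^{-4/3+o(1)}$.
\end{example}

\subsection{The Mechanism}

The following picture is heuristic, and the proofs do not rely on it. Near jamming, each line of spheres in the direction $n_1$ behaves like an almost inextensible rod. Its neighbors exert random axial impulses of size $\sigma$ on it, so the axial impulse in the rod varies like a random walk. Over a length $\ell$ it varies by $\sigma\sqrt\ell$. The rod can relieve this load only by shifting a piece of length $\ell$ through a distance of order $\sigma/\sqrt\ell$, and the available slack is $d\ell$. The two distances agree when $\ell=(\sigma/d)^{2/3}$. The compressive impulse is therefore $\sigma\sqrt\ell=\sigma^{4/3}d^{-1/3}$, and its derivative in $d$ gives \eqref{E:intro2}.

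In this picture the slack collects in a few gaps, and all other gaps on the line collapse. Part of this is proved. Lemma \ref{L:impulse} below bounds $I:E$ by the mean of $|\log(h_e(t)/h_e(0))|$ over the contacts, and the mean of $h_e/\delta$ is bounded. Hence, under \eqref{E:range},
\[
\Ex\,\frac1{6N}\sum_e\log\frac\delta{h_e(t_d)}\ge c\,\sigma^{4/3}d^{-1/3}-C .
\]
Although the mean gap is at least $\delta d$ in every direction, up to a small error, the gaps are exponentially small on the logarithmic average. This is a rigorous instance of the collapse of gaps seen in \cite{BM}.

\subsection{Limitations and Open Problems}

Theorem \ref{T:anom} concerns averages over time and over the disorder. It requires $\sigma\le c(\log k)^{-2}$, which we use to keep the transverse gaps bounded above and below everywhere. We expect the exponent $4/3$ for fixed $\sigma$ as $k\to\infty$, but we have not proved this. In both theorems $\delta$ is polynomially small in $N$, and the limit $N\to\infty$ at fixed $\delta$ is open. Finally, Theorem \ref{T:entropy} reduces the problem for large amorphous packings to the study of $\Psi$, but we do not know the singularity of $\Psi$ in that case.

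\section{The Moving Network}\label{S:network}

In this section we prove Theorem \ref{T:entropy}. The letter $C$ denotes absolute constants. Since $C_0$ is large, $M^C\delta^a$ is small for each exponent $a>0$ that appears below.

For two spheres with gap $h$, let $r$ be the vector joining their centers. Under a motion $\V$ the gap changes at the rate
\[
\dot h(\V)=\frac r{|r|}\cdot(Gr+U_j-U_i).
\]

\begin{lemma}[Network approximation in 3D]\label{L:lub}
There is an absolute constant $\rho>0$ such that, for every periodic configuration of disjoint spheres and all motions $\V,\V'$,
\[
\Big|\af(\V,\V')-\kappa\sum_{\text{\rm pairs with }h\le\rho}\frac{\dot h(\V)\,\dot h(\V')}h\Big|\le C\Lambda|\V||\V'|,\qquad\Lambda=\max\Big(1,\log\frac1{\min h}\Big).
\]
\end{lemma}

The proof is in Subsection \ref{SS:lub}. The lemma does not require the gaps to be comparable. This is essential, because the flow makes some of them exponentially small.

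Write $x_i(t)=(1+\delta)F(t)z_i+\delta p_i(t)$. By (\ref{E:stokes}$e$) and \eqref{E:init}, $\sum_ip_i(t)=0$.

\begin{lemma}[Confinement]\label{L:conf}
As long as the solution exists and $t\le T$,
\[
\max_i|p_i|\le M^C,\qquad\big|h_e/\delta-H_e(E(t),p(t))\big|\le M^C\delta ,
\]
and the gaps of all pairs that are not contacts are at least $1/(2M)$.
\end{lemma}

\begin{proof}
The centers of the contact $e$ are joined by $r_e=(1+\delta)Fn_e+\delta(p_j-p_i)$. While $\max|p_i|\le\delta^{-1/4}$, Taylor's formula gives
\[
|h_e/\delta-H_e(E,p)|\le M^C\delta\,(1+\max|p_i|)^2\le1 .
\]
Since $h_e>0$, we get $\eps_e(p)\ge-M-2$. Then \eqref{E:jam} gives $\max|p_i|\le M(M+2)<\delta^{-1/4}$. The same bound holds at $t=0$, by \eqref{E:init} and \eqref{E:jam}. By continuity it persists, and the other two claims follow.
\end{proof}

Part $(b)$ of the theorem follows at once. Suppose that the solution exists on $[0,T]$. Then $H_e(E(T),p(T))\ge-\lambda$ with $\lambda=M^C\delta$. Dividing $E(T)$ and $p(T)$ by $1+\lambda$ makes all linearized gaps nonnegative. So $\operatorname{dist}(E(T),\K)\le\lambda M\le\delta^{1/2}$.

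From now on we assume the hypothesis of part $(a)$. It provides displacements $\bar p(t)$ with zero sum such that
\begin{equation}\label{E:slater}
\bar H_e:=H_e(E(t),\bar p(t))\ge\frac1{M+1}\qquad\text{for all }e.
\end{equation}
Indeed, take displacements admissible for $(1+1/M)E(t)$ and multiply them by $M/(M+1)$. By \eqref{E:jam}, $\bar p$ and $\bar H_e$ are bounded by $M^C$.

\begin{lemma}[Balance of impulses]\label{L:impulse}
The solution exists on $[0,T]$, and $f_e(t)=\log(h_e(t)/h_e(0))$ satisfies $|f_e|\le M^C$. For every traceless symmetric $B$ and all periodic displacements $w$,
\begin{equation}\label{E:impulse}
\Big||Y|\,I(t):B-\kappa\sum_ef_e(t)\big(n_e\cdot Bn_e+\eps_e(w)\big)\Big|\le M^C\delta^{5/16}\big(|B|+\max|w_i|\big).
\end{equation}
\end{lemma}

\begin{proof}
We work on an interval $[0,T']$ on which the solution exists and $\max_e|f_e|\le\delta^{-1/8}$. On this interval $\Lambda\le C\delta^{-1/8}$. Put $J=\sup_{[0,T']}|I|$.

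\emph{Step 1. The velocities.} The field $v-Gx$ is periodic, so Korn's inequality on the torus gives $\int|\nabla v-G|^2\le2\int|D(v-Gx)|^2$. This controls the $\Omega_i$. The mean of $v-Gx$ over $B^i$ is $U_i$, so by Poincar\'e's inequality it also controls $U_j-U_i$ for each contact. With \eqref{E:jam} we get $|\V|^2\le M^C(W+|G|^2)$.

Next, $W=|Y_t|\,\dot I:G$ and $|G|+|\dot G|\le M^C\delta$. An integration by parts gives $\int_0^{T'}W\,dt\le M^C\delta J$. Therefore
\begin{equation}\label{E:vel}
\int_0^{T'}|\V|\,dt\le M^C(\delta J+\delta^2)^{1/2}.
\end{equation}

\emph{Step 2. Integration in time.} Normalize $|B|+\max|w_i|\le1$ and put $\V'=(B,w,0)$. Since the spheres are free, $\af(\V,\V')=|Y_t|\,S:B$. Let $m_e(t)=\dot h_e(\V')$. By Lemma \ref{L:conf}, and because $|\dot r_e|\le C|\V|$,
\[
|m_e-n_e\cdot Bn_e-\eps_e(w)|\le M^C\delta,\qquad|\dot m_e|\le C|\V| .
\]
We apply Lemma \ref{L:lub}. The pairs that are not contacts can be put into the error term, and $\dot h_e(\V)/h_e=\dot f_e$. Thus
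\[
\Big||Y_t|\,S:B-\kappa\sum_e\dot f_em_e\Big|\le M^C\delta^{-1/8}|\V| .
\]
We integrate this by parts in time and use \eqref{E:vel}. Recalling that $|Y_t|=(1+\delta)^3|Y|$, we obtain
\[
\Big||Y_t|\,I:B-\kappa\sum_ef_e\big(n_e\cdot Bn_e+\eps_e(w)\big)\Big|\le M^C\delta^{-1/8}(\delta J+\delta^2)^{1/2}.
\]
With $w=0$ this gives $J\le M^C\delta^{-1/8}(1+(\delta J)^{1/2})$, and hence $J\le M^C\delta^{-1/8}$. Substituting this bound proves \eqref{E:impulse} on $[0,T']$.

\emph{Step 3. Closing the bound on $f_e$.} Use \eqref{E:impulse} with $B=0$ and $w=p(t)-\bar p(t)$. By Lemma \ref{L:conf},
\[
\sum_ef_e\,(h_e/\delta-\bar H_e)\le1 .
\]
Here $h_e/\delta=e^{f_e}h_e(0)/\delta$, and both $h_e(0)/\delta$ and $\bar H_e$ lie between $1/(2M)$ and $M^C$. Hence each term of the sum is at least $|f_e|/(4M)-M^C$. It follows that $|f_e|\le M^C<\delta^{-1/8}$. By continuity this bound holds as long as the solution exists. The gaps therefore stay bounded below, and the solution exists on $[0,T]$.
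\end{proof}

\begin{proof}[Proof of Theorem \ref{T:entropy}$(a)$]
Fix $t$ and write $E=E(t)$ and $H_e=h_e(t)/\delta$. For $X\ge0$ and $H>0$ let
\begin{equation}\label{E:breg}
\mathcal B(X|H)=X\log(X/H)-X+H\ \ge\ (\sqrt X-\sqrt H)^2 .
\end{equation}
Then $\varphi_e(X)=\varphi_e(H)+\varphi_e'(H)(X-H)+\mathcal B(X|H)$. Moreover $\varphi_e'(H_e)=f_e+O(M^C\delta)$.

Let $B\in\K$ with $|B|\le M$, and let $q$ be a minimizer in \eqref{E:Psi} at $B$ with zero sum. By \eqref{E:jam}, $\max|q_i|\le M^C$. Apply \eqref{E:impulse} to the pair $(B-E,\,q-p(t))$ and use Lemma \ref{L:conf}. This gives
\begin{equation}\label{E:key}
|Y|\Psi(B)=\kappa\sum_e\varphi_e(H_e)+|Y|\,I:(B-E)+\kappa\sum_e\mathcal B\big(\widehat H_e(B)\big|H_e\big)+O(M^C\delta^{5/16}).
\end{equation}

By Lemma \ref{L:conf} and \eqref{E:slater}, the displacements $(1-\lambda)p(t)+\lambda\bar p(t)$ are admissible at $E$ for a suitable $\lambda=M^C\delta$. Their linearized gaps differ from $H_e$ by $O(M^C\delta)$. On $[0,M^C]$ the function $\varphi_e$ is H\"older continuous with exponent $1/2$ and constant $M^C$. Hence
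\[
\kappa\sum_e\varphi_e(H_e)\ge|Y|\Psi(E)-M^C\delta^{1/2}.
\]
We insert this in \eqref{E:key}. Dropping the nonnegative sum gives \eqref{E:subgrad}. Taking $B=E$ and using \eqref{E:breg} gives \eqref{E:gaps}.
\end{proof}

\section{The Discrete Entropy near Jamming}\label{S:entropy}

In this section we prove Theorem \ref{T:anom}. The constants $c,C$ now depend only on $A$. We assume throughout that $\sigma(\log k)^2$ and $d$ are sufficiently small.

We write $\langle\cdot\rangle$ for the average over $\T$, and $|\cdot|_2$, $|\cdot|_\infty$ for the unnormalized norms. Put
\[
\nabla_nw(x)=w(x+n)-w(x),\qquad\eps_n(p)=n\cdot\nabla_np,\qquad g_n=\log\big(1+\sigma\eps_n(\beta)\big).
\]
The index $1$ refers to the \emph{axial} direction $n_1$, and a \emph{line} is an axial line of $\T$. A prime restricts a sum, or the operator $\eps$, to the other five directions. A star on an operator denotes its adjoint.

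We have $\Psi(t_dE)=\sqrt2\,\kappa\,(6+\psi(d))$, where
\begin{equation}\label{E:psi}
\psi(d)=\min_p\sum_n\big\langle H_n(\log H_n-1-g_n)\big\rangle,\qquad H_n=d_n+\eps_n(p)\ge0,\qquad d_n=d_n(t_d).
\end{equation}
For $n\ne n_1$ put $d_n^*=d_n(t_J)$. Then $c\le d_n^*\le C$ and $|d_n-d_n^*|\le Cd$.

\subsection{The Jammed State}

Consider \eqref{E:psi} with $d=0$, restricted to displacements $q$ that are everywhere orthogonal to $n_1$. For these $H_1\equiv0$. Let $\psi^*$ be the restricted minimum, so that $\psi^*\ge\psi(0)$. Let $q^*$ be a minimizer, and for $n\ne n_1$ put
\[
H_n^*=d_n^*+\eps_n(q^*),\qquad f_n=\log H_n^*-g_n .
\]
The law of $f$ is invariant under the translations of $\T$. For a deterministic field $\alpha=(\alpha_n(x))_{n\ne n_1}$ let $X_\alpha=\sum_n'\sum_x\alpha_n(x)f_n(x)$.

A \emph{tent} of width $\ell\le L/2$ is a function $w$ on $\T$ which equals $(\ell-|j|)_+$ at the points $x_0+jn_1$, $|j|\le\ell$, of one line, and vanishes elsewhere.

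\begin{lemma}\label{L:jammed}
$(i)$ We have $|H^*-d^*|_\infty\le C\sigma\log k$, and
\begin{equation}\label{E:EL}
{\sum_n}'\langle f_n\,\eps_n(q)\rangle=0\qquad\text{for all }q\perp n_1 .
\end{equation}
$(ii)$ For every $\alpha$, $\ \|X_\alpha-\Ex X_\alpha\|_{L^8}\le C\sigma|\alpha|_2$.

$(iii)$ There is $\ell_0=\ell_0(A)$ such that, if $w$ is a tent of width $\ell\ge\ell_0$ and $\alpha=\eps'(wn_1)$, then $\Ex|X_\alpha|\ge c\,\sigma\ell^{3/2}$.
\end{lemma}

The proof is in Subsection \ref{SS:jammed}. By \eqref{E:EL}, the impulses $f_n$ are balanced in the directions orthogonal to $n_1$. Parts $(ii)$ and $(iii)$ say that their unbalanced axial component adds up along a line like a random walk.

\subsection{Matching Bounds}

Put $\Theta(d)=\psi^*-\psi(d)$ and $\omega(d)=\sigma^{4/3}d^{2/3}+d\log(1/d)$.

\begin{proposition}\label{P:gain}
If $\sigma L^{-3/2}\le d\le c$, then $c\,\omega(d)\le\Ex\,\Theta(d)\le C\omega(d)$.
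\end{proposition}

Both bounds start from one identity. Let $p$ be admissible in \eqref{E:psi}, and put $w=n_1\cdot p$. Then $H_1=d+\nabla_1w$, and $p-q^*-wn_1$ is orthogonal to $n_1$. Let $\mathcal J(p)$ be the functional in \eqref{E:psi}. Using \eqref{E:EL} and $|f|_\infty\le C$, we obtain
\begin{equation}\label{E:expand}
\mathcal J(p)-\psi^*={\sum_n}'\big\langle f_n\,\eps_n(wn_1)\big\rangle+{\sum_n}'\big\langle\mathcal B(H_n|H_n^*)\big\rangle+\langle H_1\log H_1\rangle+O(d).
\end{equation}
The last term accounts for $d_n-d_n^*$ and for $\langle H_1(1+g_1)\rangle$, since $H_1\ge0$ and $\langle H_1\rangle=d$.

\begin{proof}[Proof of the lower bound]
Let $\ell=\lfloor a(\sigma/d)^{2/3}\rfloor$, where the small constant $a$ is chosen below. Then $\ell\le L/2$.

Suppose first that $\ell\ge\ell_0$. On every line place $\lfloor L/(2\ell)\rfloor$ tents of width $\ell$ with disjoint supports. This gives at least $N/(4\ell)$ tents $w_j$. Let $X_j=X_{\eps'(w_jn_1)}$ and take
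\[
p=q^*+wn_1,\qquad w=-d\sum_j\operatorname{sign}(X_j)\,w_j .
\]
Since $|\nabla_1w|\le d$, we have $0\le H_1\le2d$. Hence $\langle H_1\log H_1\rangle\le d\log(2d)$.

For $n\ne n_1$ we have $|H_n-H_n^*|\le Cd\ell$. This is small, because $d\ell\le\sigma^{2/3}d^{1/3}$. So $p$ is admissible and $\mathcal B(H_n|H_n^*)\le Cd^2\ell^2$.

The first sum in \eqref{E:expand} equals $-(d/N)\sum_j|X_j|$. By Lemma \ref{L:jammed}$(iii)$,
\[
\Ex\,\Theta(d)\ge c\,\sigma d\sqrt\ell-Cd^2\ell^2+d\log(1/d)-Cd .
\]
The first two terms add up to at least $(c\sqrt a-Ca^2)\sigma^{4/3}d^{2/3}$. We fix $a$ so that this coefficient is positive. The claim follows for small $d$.

If $\ell<\ell_0$, then $\sigma^{4/3}d^{2/3}\le Cd$, and the choice $w=0$ gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\ell=\max(1,\lceil(\sigma/d)^{2/3}\rceil)\le L$ and $P=\sigma\sqrt\ell$. Put $\tau_n=f_n-\Ex f_n$, where $\Ex f_n$ does not depend on $x$. By Lemma \ref{L:jammed}$(i)$, $|\tau|_\infty\le C\sigma\log k$.

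\emph{Step 1.} We construct fields $\eta_n$ and $K_n$ such that
\begin{equation}\label{E:split}
\tau_n=\eta_n+\nabla_1^*K_n,\qquad|K_n|_\infty\le P,\qquad|\eta_n|_\infty\le|\tau|_\infty,\qquad\Ex\langle\eta_n^2\rangle\le C\sigma^2/\ell .
\end{equation}
For $\sigma=0$ there is nothing to prove. Otherwise, call an interval $Q$ of a line \emph{good} if all partial sums of $\tau_n-\operatorname{avg}_Q\tau_n$, taken from the start of $Q$, are at most $P$ in absolute value. Single points are good.

Cut each line into intervals with lengths in $[\ell,2\ell)$. Halve every interval that is not good, as evenly as possible, and repeat until all intervals are good. On each final interval let $\eta_n$ be the average of $\tau_n$, and let $-K_n$ be the partial sum of $\tau_n-\eta_n$. This gives the first three properties in \eqref{E:split}.

To prove the fourth, note that a partial sum over $Q$ is a sum of at most one dyadic block of each size. By Lemma \ref{L:jammed}$(ii)$, the largest partial sum of $\tau_n$ over $Q$ therefore has $L^8$ norm at most
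\[
C\sum_{i\ge0}2^{i/8}\,\sigma\,(2^{-i}|Q|)^{1/2}\le C\sigma|Q|^{1/2}.
\]
Hence $Q$ fails to be good with probability at most $C(|Q|/\ell)^4$.

An interval obtained after $j\ge1$ halvings has length comparable to $2^{-j}\ell$. It can be final only if its parent is not good, and this has probability at most $C2^{-4j}$. The average of $\tau_n$ over such an interval has $L^4$ norm at most $C\sigma(2^j/\ell)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\Ex\langle\eta_n^2\rangle\le C\sum_{j\ge0}\sigma^2\,\frac{2^j}\ell\,2^{-2j}\le\frac{C\sigma^2}\ell .
\]

\emph{Step 2.} Let $p$ be any admissible displacement. Since $\nabla_nw$ has mean zero, the first sum in \eqref{E:expand} equals $\sum_n'(n\cdot n_1)\langle\tau_n\nabla_nw\rangle$. We insert \eqref{E:split}. The part that contains $K_n$ is controlled by the sign of the axial gaps:
\[
|\langle\nabla_1^*K_n\cdot\nabla_nw\rangle|=|\langle K_n\nabla_nH_1\rangle|\le2P\langle H_1\rangle=2Pd .
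\]

For the part that contains $\eta_n$, define a field with six components by
\[
\zeta=\eps(\eps^*\eps)^{-1}\Big[n_1{\sum_n}'(n\cdot n_1)\nabla_n^*\eta_n\Big].
\]
Since $w=n_1\cdot(p-q^*)$ and $\zeta$ has mean zero,
\[
{\sum_n}'(n\cdot n_1)\langle\eta_n\nabla_nw\rangle=\sum_n\langle\zeta_n\eps_n(p-q^*)\rangle={\sum_n}'\langle\zeta_n(H_n-H_n^*)\rangle+\langle\zeta_1H_1\rangle .
\]
By Lemmas \ref{L:korn} and \ref{L:mult}, $|\zeta|_2\le C|\eta|_2$ and $|\zeta|_\infty\le C\sigma(\log k)^2\le1$. In particular $|\langle\zeta_1H_1\rangle|\le d$.

\emph{Step 3.} Minimizing over $H\ge0$ shows that, for $|\zeta|\le1$,
\[
\mathcal B(H|H^*)+\zeta(H-H^*)\ge-H^*(e^{-\zeta}-1+\zeta)\ge-C\zeta^2 .
\]By Jensen's inequality, $\langle H_1\log H_1\rangle\ge d\log d$. Hence \eqref{E:expand} gives
\[
\Theta(d)\le C{\sum_n}'\langle\eta_n^2\rangle+CPd+d\log(1/d)+Cd .
\]
We take expectations. By the choice of $\ell$, both $\sigma^2/\ell$ and $Pd$ are at most $C\omega(d)$.
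\end{proof}

\subsection{Proof of Theorem \ref{T:anom}}

For the torus $\T$ we have $\sum_x\eps_n(p)=0$, so $|\eps(p)|_\infty\le N\max(-\eps(p))$. Together with Lemma \ref{L:korn}, this gives \eqref{E:jam} with a constant at most $CN^C$. Hence the hypotheses of Theorem \ref{T:entropy}$(a)$ hold with $T=t_d$ and $M=(N/d)^C$, provided that $C_1$ is large.

Let $\mathcal W=I(t_d):E$. By \eqref{E:mu}, $\mathcal W=2\delta|E|^2\int_0^{t_d}\mu^*dt$. Use \eqref{E:subgrad} first with $B=t_JE$, recalling that $\psi(0)\le\psi^*$, and then with $B=t_{Rd}E$, where $R\ge4$ is a constant. This gives
\[
t_J\,d\,\mathcal W\le\sqrt2\,\kappa\,\Theta(d)+\delta^{1/4},\qquad(R-1)\,t_J\,d\,\mathcal W\ge\sqrt2\,\kappa\,\big(\Theta(Rd)-\Theta(d)\big)-\delta^{1/4}.
\]
For $d\le R^{-2}$ we have $\omega(Rd)\ge R^{1/2}\omega(d)$. By Proposition \ref{P:gain} we can therefore fix $R$ so that $\Ex\,\Theta(Rd)-\Ex\,\Theta(d)\ge\omega(d)$ for all sufficiently small $d\ge\sigma L^{-3/2}$. Since $\delta^{1/4}\le d^2$, both inequalities together give $c\,\omega(d)/d\le\Ex\,\mathcal W\le C\omega(d)/d$. This is the theorem.\hfill$\Box$

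\section{Proofs of Lemmas \ref{L:lub} and \ref{L:jammed}}\label{S:proofs}

\subsection{Proof of Lemma \ref{L:lub}}\label{SS:lub}

By polarization it is enough to take $\V'=\V$. Pairs with $h>\rho/2$ contribute $O(|\V|^2)$ to the sum and can be omitted from it.

\medskip\noindent\textbf{Necks.} Consider two spheres with a small gap $h$. We use cylindrical coordinates $r,z$ centered at the midpoint of the gap, with the $z$-axis along the line of centers. Near the origin the two surfaces are $z=\pm Z(r)/2$, where
\[
Z(r)=h+1-\sqrt{1-4r^2}=h+2r^2+O(r^4).
\]
If $h\le\rho/2$, the \emph{neck} of the pair is $\mathcal O=\{r<r_0,\ |z|<Z/2\}$ with $r_0=(\rho/6)^{1/2}$. In it $Z\le\rho$. For small $\rho$ the necks are disjoint and lie in the fluid.

Put $u=\dot h(\V)$, $y=1/2+z/Z$ and $S_0=6urz/Z^3$. Direct integration gives
\begin{equation}\label{E:neckint}
\int_{\mathcal O}S_0^2=6\pi u^2\int_0^{r_0}\frac{r^3\,dr}{Z^3}=\frac{\kappa u^2}h+O(\Lambda u^2),\qquad\int_{\mathcal O}Z^{-2}\le C\Lambda .
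\end{equation}
Note also that $r\le CZ^{1/2}$ and $|S_0|\le C|u|Z^{-3/2}$ in $\mathcal O$.

\medskip\noindent\textbf{Upper bound.} Let $\theta(y)=3y^2-2y^3$ on $[0,1]$, extended by the constants $0$ and $1$. For each sphere we choose a cut-off $\eta_i\in W^{2,\infty}$, with support within distance $2\rho$ of $B^i$, such that:
\begin{itemize}
\item $\eta_i=1$ on $B^i$ and $\eta_i=0$ on the other spheres;
\item in each neck, the cut-offs of the upper and lower sphere are $\theta(y)$ and $1-\theta(y)$;
\item outside the necks, the first two derivatives of $\eta_i$ are bounded by $C$.
\end{itemize}
To construct it, take a radial cut-off that equals $1$ within distance $\rho$ of $B^i$. For each neighbor at distance at most $2\rho$, multiply it by $1-\chi(1-\theta(y))$. Here $B^i$ is regarded as the upper sphere, and $\chi$ is a smooth function which equals $1$ within distance $1/20$ of the midpoint of the gap and vanishes beyond distance $1/10$.

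On $B^i$ the field $v-Gx$ must equal $v_i(x)=U_i+\Omega_i\times(x-x_i)-G(x-x_i)$, which is affine and divergence free. For such a field $v$, and coordinates centered at a given point, the quadratic field
\[
\mathcal A[v](x)=\int_0^1s\,v(sx)\,ds\times x
\]
satisfies $\curl\mathcal A[v]=v$. Two choices of the center give potentials that differ by the gradient of a polynomial. Cutting off these polynomials, we obtain a potential $\mathcal A_i$ of $v_i$ with two properties. In each neck of $B^i$ it equals $\mathcal A[v_i]$ centered at that neck. Near $B^i$ its $C^2$ norm is at most $C(|G|+|U_i|+|\Omega_i|)$.

The field $v=Gx+\sum_i\curl(\eta_i\mathcal A_i)$, summed over all spheres of the periodic array, is admissible. Outside the necks it dissipates at most $C|\V|^2$. In a neck it equals the rigid motion of the lower sphere plus $\curl(\theta(y)\mathcal A[v_{\rm rel}])$, where $v_{\rm rel}$ is the relative rigid motion of the two spheres.

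Write $v_{\rm rel}=ue_z+v'$. The construction commutes with the rotations and reflections that fix the axis pointwise, and the average of $v'$ over this group is zero. Hence the two parts are orthogonal for the dissipation in $\mathcal O$, and we may estimate them separately.

In the neck, a horizontal derivative of $\theta(y)$ costs a factor $Z^{-1/2}$ and a vertical derivative costs $Z^{-1}$. Since $v'(0)\cdot e_z=0$, each monomial in the horizontal components of $\mathcal A[v']$ contains $z$ or has degree two. So these components are $O(Z)$, while the vertical component is $O(Z^{1/2})$, with the same rule for derivatives. The curl applies $\partial_z$ only to horizontal components. Hence the gradient of $\curl(\theta\mathcal A[v'])$ is $O(Z^{-1})$, and by \eqref{E:neckint} this part dissipates $O(\Lambda)$ times the square of the coefficients of $v'$.

The part generated by $ue_z$ has components
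\[
v_r=-\frac{ur\,\theta'(y)}{2Z},\qquad v_z=\frac u{2r}\,\partial_r\big(r^2\theta(y)\big).
\]
Here $\partial_zv_r=S_0$ and $\partial_rv_z=O(|u|Z^{-1/2})$, and the other entries of the gradient are $O(|u|Z^{-1})$. For such a field,
\begin{equation}\label{E:axi}
2|Dv|^2=(\partial_zv_r+\partial_rv_z)^2+2(\partial_zv_z)^2+2(\partial_rv_r)^2+2(v_r/r)^2 .
\end{equation}
By \eqref{E:neckint} it dissipates $\kappa u^2/h+O(\Lambda u^2)$. Each sphere has a bounded number of necks, so summation gives the upper bound.

\medskip\noindent\textbf{Lower bound.} Let $v$ be admissible, and fix a neck. Averaging $v$ over the same group does not increase the dissipation in $\mathcal O$. After subtracting a constant, we may thus assume that $v=v_re_r+v_ze_z$ is axisymmetric, with $v=0$ on the lower surface and $v=ue_z$ on the upper one. Incompressibility gives
\[
\int_{-Z/2}^{Z/2}v_r\,dz=-\frac{ru}2 .
\]
Let $\chi(r)\in[0,1]$ be a smooth cut-off that equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. By \eqref{E:axi},
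\begin{equation}\label{E:dual}
2|Dv|^2\ge2\chi S_0(\partial_zv_r+\partial_rv_z)-\chi^2S_0^2+2(\partial_zv_z)^2 .
\end{equation}
An integration by parts in $z$ gives $\int S_0\,\partial_zv_r\,dz=3u^2r^2/Z^3=\int S_0^2\,dz$.

To handle $\partial_rv_z$, write $v_z=uy+\tilde v$, where $\tilde v$ vanishes on both surfaces. Since $|\partial_ry|\le CZ^{-1/2}$, the term $uy$ contributes $O(\Lambda u^2)$. For $\tilde v$ we integrate by parts in $r$, use $|r^{-1}\partial_r(r\chi S_0)|\le C|u|Z^{-2}$, and apply Poincar\'e's inequality in $z$:
\[
\Big|\int_{\mathcal O}\chi S_0\,\partial_r\tilde v\Big|\le C|u|\,\|Z^{-1}\|_{L^2(\mathcal O)}\|\partial_z\tilde v\|_{L^2(\mathcal O)}\le\int_{\mathcal O}(\partial_zv_z)^2+C\Lambda u^2 .
\]
Integrating \eqref{E:dual}, we conclude that
\[
2\int_{\mathcal O}|Dv|^2\ge\int_{\mathcal O}(2\chi-\chi^2)S_0^2-C\Lambda u^2\ge\frac{\kappa u^2}h-C\Lambda u^2 .
\]
Summing over the necks completes the proof.\hfill$\Box$

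\subsection{Proof of Lemma \ref{L:jammed}}\label{SS:jammed}

Let $\mathcal Y=\{\eps'(q):q\perp n_1\}$. For a positive field $H$ and a field $\alpha$, let $\mathcal P_H\alpha$ be the unique $y\in\mathcal Y$ such that $y/H-\alpha$ is orthogonal to $\mathcal Y$. The operator $\mathcal P_H$ is symmetric.

For the constant field $H=d^*$ it is a Fourier multiplier. Since $\eps_1(q)=0$ for $q\perp n_1$, Lemma \ref{L:korn} shows that its symbol satisfies the hypotheses of Lemma \ref{L:mult}. So $\mathcal P_{d^*}$ has norm at most $C\log k$ on $\ell^\infty$.

\medskip\noindent\emph{Proof of $(i)$.} Write $H^*=d^*+y$ with $y\in\mathcal Y$, and
\[
\log H^*=\log d^*+y/d^*+\mathcal R(y),\qquad\mathcal R(y)=O(y^2).
\]
Constant fields are orthogonal to $\mathcal Y$. Hence \eqref{E:EL} is equivalent to
\[
y=\mathcal P_{d^*}\big(g-\mathcal R(y)\big).
\]
We have $|g|_\infty\le C\sigma$, and $\sigma(\log k)^2$ is small. So the right-hand side is a contraction of a ball $\{|y|_\infty\le C\sigma\log k\}$ into itself. Its fixed point gives a critical point with positive gaps. By convexity this is the minimizer.

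\medskip\noindent\emph{Proof of $(ii)$.} The field $f$ depends smoothly on $\beta$. A variation $\dot\beta$ produces $\dot g=\sigma\eps'(\dot\beta)/H^0$, where $H^0=e^g$. Differentiating \eqref{E:EL} gives
\[
\dot f=-\mathcal Q_{H^*}\dot g,\qquad\mathcal Q_H=\mathrm{Id}-H^{-1}\mathcal P_H .
\]
By $(i)$, the operators $\mathcal Q_{H^*}$ and $\mathcal Q_{d^*}$ are bounded on $\ell^2$, and their difference has norm at most $C\sigma\log k$. Therefore, for every $\beta$,
\begin{equation}\label{E:grad}
|\nabla_\beta X_\alpha|_2\le C\sigma|\alpha|_2,\qquad\big|\nabla_\beta X_\alpha+\sigma(\eps')^*\mathcal Q_{d^*}^*\alpha\big|_2\le C\sigma^2\log k\,|\alpha|_2 .
\end{equation}
The uniform measure on a ball satisfies a Poincar\'e inequality, and the product measure satisfies it with the same constant. A Lipschitz function then has an exponential tail on the scale of its Lipschitz constant \cite[Chapter 3]{Le}. So the first bound in \eqref{E:grad} gives $(ii)$.

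\medskip\noindent\emph{Proof of $(iii)$.} Let $\alpha=\eps'(wn_1)$. Then $|\alpha|_2\le C|w|_2$ and $|w|_2^2\asymp\ell^3$. Each $\alpha_n$ has zero sum, so $\Ex X_\alpha=0$ by translation invariance.

The field $\mathcal Q_{d^*}^*\alpha$ differs from $\alpha$ by an element of $\mathcal Y$. So it equals $\eps'(\tilde p)$ for a deterministic $\tilde p$ with $n_1\cdot\tilde p=w$. The covariance of $\beta_x$ is $\frac15\mathrm{Id}$. By the second bound in \eqref{E:grad} and the Poincar\'e inequality,
\begin{equation}\label{E:var}
\|X_\alpha\|_{L^2}\ge\frac\sigma{\sqrt5}\,\big|(\eps')^*\eps'(\tilde p)\big|_2-C\sigma^2\log k\,|w|_2 .
\end{equation}

We use the Fourier variables of the Appendix. Let $\mathcal S$ be the set of frequencies with $|\xi_1|\le a$ and $|(\xi_2,\xi_3)|\ge\pi/2$. The symbols of $(\eps')^*\eps'$ and $\eps^*\eps$ differ by $O(\xi_1^2)$. For a small absolute constant $a$, Lemma \ref{L:korn} thus shows that the symbol of $(\eps')^*\eps'$ is bounded below by a positive constant on $\mathcal S$.

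Since $w$ is supported on one line, $|\widehat w|$ does not depend on $(\xi_2,\xi_3)$. Since $k\ge2$, a fixed fraction of the transverse frequencies satisfies $|(\xi_2,\xi_3)|\ge\pi/2$. The frequencies with $|\xi_1|>a$ carry at most $Ca^{-2}|\nabla_1w|_2^2\le Ca^{-2}\ell$ of $|w|_2^2$. So for $\ell\ge\ell_0$ the set $\mathcal S$ carries a fixed fraction of $|w|_2^2$. As $n_1\cdot\tilde p=w$, we get $|(\eps')^*\eps'(\tilde p)|_2\ge c|w|_2$.

Now \eqref{E:var} gives $\|X_\alpha\|_{L^2}\ge c\,\sigma\ell^{3/2}$. By H\"older's inequality and $(ii)$,
\[
\Ex|X_\alpha|\ge\|X_\alpha\|_{L^2}^3\big/\|X_\alpha\|_{L^4}^2\ge c\,\sigma\ell^{3/2}.\tag*{$\Box$}
\]

\section{Conclusions}\label{S:concl}

Near a jammed packing, the motion of a 3D suspension is governed by one convex function of the strain, the discrete entropy. Its minimizer gives the gaps, its gradient gives the stress impulse, and its Hessian is the network viscosity. The boundary of its domain is the set of strains at which the suspension jams. This was derived from the Stokes equations with exact lubrication, for arbitrary jammed reference packings.

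The entropy turns the question of the singular behavior of a flowing suspension into a static variational problem. For weakly disordered face-centered cubic arrays we solved this problem up to constants and found the exponent $4/3$. The exponent cannot be obtained from the flow in a single gap, since it comes from the accumulation of random forces along long lines of spheres. The law of Frankel and Acrivos, which is exact for the ordered array, is thus unstable under disorder once the spheres are allowed to move.

\appendix
\section{Appendix}

We write $x=x_1n_1+x_2n_2+x_3n_3$ and let $\xi\in[-\pi,\pi]^3$ be the dual variable, with $\xi(x)=\sum_j\xi_jx_j$. The operator $\eps^*\eps$ has the symbol
\[
\mathcal L(\xi)=\sum_{n\in\mathcal N}|e^{i\xi(n)}-1|^2\,n\otimes n .
\]

\subsection{Discrete Korn Inequality}

\begin{lemma}\label{L:korn}
We have $\mathcal L(\xi)\ge c|\xi|^2\,\mathrm{Id}$. In particular, $|p|_2\le CL\,|\eps(p)|_2$ for every $p$ with zero sum on $\T$.
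\end{lemma}

\begin{proof}
The six matrices $n\otimes n$ form a basis of the symmetric matrices. Hence $\sum_n\xi(n)^2(n\cdot a)^2\ge c|\xi|^2|a|^2$ for $a\in\R^3$, which gives the claim for small $\xi$.

By compactness it remains to show that $a\cdot\mathcal L(\xi)a=0$ with $a\ne0$ forces $\xi=0$. In that case $e^{i\xi(n)}=1$ for all edges $n$ of the tetrahedron that are not orthogonal to $a$. These edges join the vertices that have different heights in the direction $a$, so they form a connected graph on all four vertices. They therefore generate the lattice, and $\xi=0$.
\end{proof}

\subsection{Fourier Multipliers on the Period Cell}

\begin{lemma}\label{L:mult}
Let the entries of a matrix $m(\xi)$ be rational functions of $e^{i\xi_1},e^{i\xi_2},e^{i\xi_3}$ whose denominators vanish only at $\xi=0$. Suppose that $|\partial^\gamma m(\xi)|\le C_\gamma|\xi|^{-|\gamma|}$ for all multi-indices $\gamma$, and put $m(0)=0$. Then the multiplier $m$ on $\T$ has norm at most $C$ on $\ell^2$, and at most $C\log k$ on $\ell^\infty$, where $C$ depends only on $m$.
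\end{lemma}

\begin{proof}
The $\ell^2$ bound is Plancherel's theorem. For the $\ell^\infty$ bound, split a field into its average over $(x_2,x_3)$ and the remainder. Both operations are bounded on $\ell^\infty$.

The remainder contains only frequencies with $|\xi|\ge2\pi/k$. On these frequencies $m$ is a sum of $O(\log k)$ smooth pieces supported in dyadic shells. By the bounds on the derivatives, each piece has a kernel on $\mathbb Z^3$ with $\ell^1$ norm at most $C$. Periodization does not increase this norm.

On the average, the multiplier acts by $m(\xi_1,0,0)$. For $\xi_1\ne0$ this is a bounded rational function of $e^{i\xi_1}$. It therefore extends smoothly to the whole circle and has a summable kernel. Changing its value at $\xi_1=0$ adds a constant matrix times the mean over $\T$, which is a bounded operator.
\end{proof}

\end{document}
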